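# A short proof that powers of five to eight general linear forms in four variables fail the weak Lefschetz property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Harbourne, Schenck and Seceleanu proved that the quotient of $K[x_1,\dots,x_4]$ by the $t$-th powers of $n=5,6,7,8$ general linear forms fails the weak Lefschetz property for $t\ge 3,27,140,704$, respectively. We give a short proof using only linear algebra and polynomial interpolation. It lowers the thresholds to $3,27,75,363$, and we show that these are best possible. We also give a short proof of their companion theorem on $2h+1$ powers in $2h$ variables.

## 1. Introduction

Let $K$ be a field of characteristic zero. A graded Artinian $K$-algebra $A$ has the *weak Lefschetz property* (WLP) if, for some linear form $\ell$, every map $\ell\colon A_{m-1}\to A_m$ is injective or surjective. The ranks of these maps are largest for general $\ell$, so it suffices to consider general $\ell$.

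Except in Theorem 3 and its proof, we put
$$S=K[x_1,x_2,x_3,x_4],\qquad A=S/(l_1^t,\dots,l_n^t),\qquad 5\le n\le 8,$$
where the $l_i$ are general linear forms.

### Previous results

Harbourne, Schenck and Seceleanu [HSS, Theorem 1.3] proved that $A$ fails the WLP for $t\ge 3,27,140,704$ when $n=5,6,7,8$, respectively. Their proof uses:

- the cohomology of the syzygy bundle;
- the theorem of De Volder and Laface [DL] on fat points in $\mathbb P^3$;
- an irregularity criterion on blow-ups of $\mathbb P^2$, proved case by case from Nagata's work [N];
- separate checks of $3\le t\le5$ for $n=5$, and of $27\le t\le47$ for $n=6$.

The case $n=5$ was reproved and generalized by Migliore, Miró-Roig and Nagel [MMN] and by Boij and Lundqvist [BL1]. Both use Stanley's theorem that monomial complete intersections have the strong Lefschetz property. Recently Boij and Lundqvist [BL2] studied the Hilbert series of these and related algebras by Cremona transformations, and showed that nine general forms in four variables give the WLP for every $t$. For $n=6,7,8$ I know of no proof of the failure theorem other than the original one, and of no better thresholds.

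### What is new

We use the following constants throughout.

| $n$ | $(d,p)$ | $(e,q)$ | $\alpha=d-p$ | $\beta=e-q$ |
|---|---|---|---|---|
| 5 | $(2,1)$ | $(5,2)$ | 1 | 3 |
| 6 | $(12,5)$ | $(5,2)$ | 7 | 3 |
| 7 | $(21,8)$ | $(8,3)$ | 13 | 5 |
| 8 | $(48,17)$ | $(17,6)$ | 31 | 11 |

**Theorem 1.** *Suppose that*
$$t-1=a\alpha+b\beta\quad\text{and}\quad m=ad+be\qquad\text{for some integers } a\ge2,\ b\ge0. \tag{$*$}$$
*Then for every linear form $\ell$, the map $\ell\colon A_{m-1}\to A_m$ is neither injective nor surjective. In particular, for $n=5,6,7,8$ the algebra $A$ fails the WLP for all $t\ge3,27,75,363$, respectively.*

This contains [HSS, Theorem 1.3]. The whole proof is in Section 2. It uses no cohomology, Cremona transformations, Lefschetz theorem or classification of linear systems, and no exponent needs separate treatment.

The remaining sections prove two supplements, neither of which is needed for Theorem 1. The first shows that Theorem 1 finds every failure.

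**Theorem 2.** *For general $\ell$, the map $\ell\colon A_{m-1}\to A_m$ has maximal rank unless $(*)$ holds. In particular, for $n=5,6,7,8$ the WLP holds at $t=2,26,74,362$, respectively.*

The second concerns the other failure theorem of [HSS]. It was proved there for $t\gg0$ (Theorem 1.4), and failure of the WLP for the remaining exponents is in [MMN]. My contribution is the short proof.

**Theorem 3.** *Let $h\ge2$, $t\ge3$ and $m=h(t-1)$. Let $A$ be the quotient of $K[x_1,\dots,x_{2h}]$ by the $t$-th powers of $2h+1$ general linear forms. Then for every linear form $\ell$, the map $\ell\colon A_{m-1}\to A_m$ is neither injective nor surjective.*

### Sources of the ideas

The translation into points with multiplicities is due to Emsalem and Iarrobino [EI]. The plane curves below and the pairs $(d,p)$, $(e,q)$ are classical [N] and also occur in [HSS]. Comparing a cokernel with a difference of the Hilbert function is the method of [MMN] and [FM], and multiplying forms in an inverse system is the method of [BL1]. The statement of the lemma below is known [E, DL].

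The simplification comes from two steps. First, an explicit interpolation basis on the vertices of a cube replaces the De Volder–Laface theorem. Second, the parametrization $(*)$ lets one dimension count bound both the kernel and the cokernel. We therefore never need to know which of $A_{m-1}$ and $A_m$ is larger, and this is also why the thresholds improve.

## 2. Proof of Theorem 1

Given $n$ distinct points of $\mathbb P^r$, let $L_r(m,k)$ be the vector space of forms of degree $m$ vanishing to order at least $k$ at each of them. Counting linear conditions in the plane gives, for $m,k\ge0$,
$$\dim L_2(m,k)\ \ge\ \chi(m,k):=\binom{m+2}{2}-n\binom{k+1}{2}=1+\frac{(m^2-nk^2)+(3m-nk)}2. \tag{1}$$

### Duality

Let $V$ be a vector space of dimension $r+1$. The algebra $\operatorname{Sym}V$ acts by differentiation on polynomial functions on $V$, and this gives a perfect pairing in each degree $m$.

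For $0\ne l\in V$, a form $G$ of degree $m$ is orthogonal to $(l^t)_m$ exactly when $l^t$ kills $G$. Choose coordinates in which $l$ acts as $\partial/\partial X_0$. The condition becomes $\deg_{X_0}G\le t-1$, which says that $G$ vanishes to order at least $m-t+1$ at $[l]=[1:0:\dots:0]$. Hence, for distinct points $[l_1],\dots,[l_n]$ and $m\ge t$,
$$\dim\big(\operatorname{Sym}V/(l_1^t,\dots,l_n^t)\big)_m=\dim L_r(m,m-t+1). \tag{2}$$

### Interpolation on a cube

**Lemma.** *Let $k\ge1$. Suppose that $n\le7$ and $m\ge2k$, or that $n=8$ and $m\ge2k+1$. Then for $n$ general points of $\mathbb P^3$,*
$$\dim L_3(m,k)=\binom{m+3}3-n\binom{k+2}3 .$$

*Proof.* Independence of the $n\binom{k+2}3$ vanishing conditions is an open condition on the points, so one configuration suffices. Take $n$ vertices of the cube $\{0,1\}^3\subset\mathbb A^3$, avoiding $(1,1,1)$ if $n\le7$. Let $J\subset K[x,y,z]$ be the ideal of polynomials vanishing to order at least $k$ at these vertices. By the Chinese remainder theorem, $K[x,y,z]/J$ has dimension $n\binom{k+2}3$. We must show that it is spanned by polynomials of degree at most $m$.

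The polynomial
$$f_i(x)=x^{\lceil i/2\rceil}(x-1)^{\lfloor i/2\rfloor}$$
has degree $i$, so the products $f_{i_1}(x)f_{i_2}(y)f_{i_3}(z)$ form a basis of $K[x,y,z]$. A product of degree $\delta$ vanishes to order at least $(\delta-w)/2$ at a vertex with $w$ coordinates equal to $1$. If $\delta>m$, the hypotheses give $\delta-w\ge2k-1$ at each chosen vertex. The order of vanishing is an integer, so it is at least $k$. Thus every basis element of degree greater than $m$ lies in $J$. ∎

### The count

Assume $(*)$ and put $k=m-t+1=ap+bq\ge2$. We may take $\ell$ general. Let $\mu$ denote the map $\ell\colon A_{m-1}\to A_m$.

**Step 1: the difference between cokernel and kernel.** The table shows that $m\ge2k$, with strict inequality if $n=8$. So the lemma applies to both $(m,k)$ and $(m-1,k-1)$. By (2) and Pascal's rule,
$$\dim\operatorname{coker}\mu-\dim\ker\mu=\dim A_m-\dim A_{m-1}=\chi(m,k). \tag{3}$$

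**Step 2: a lower bound for the cokernel.** The images of the $l_i$ in $S_1/K\ell$ give distinct points $P_1,\dots,P_n\in\mathbb P^2$. Since $\operatorname{coker}\mu=(A/\ell A)_m$, formula (2) gives $\dim\operatorname{coker}\mu=\dim L_2(m,k)$.

The following curves exist because there are more coefficients than linear conditions. They need not be irreducible, and the multiplicities are lower bounds.

- For $n=5$: a conic through the five points $(6>5)$.
- For $n=6$ and each $i$: a conic through the points other than $P_i$ $(6>5)$.
- For $n=7$ and each $i$: a cubic double at $P_i$ and through the other points $(10>3+6)$.
- For $n=8$ and each $i$: a sextic triple at $P_i$ and double at the other points $(28>6+7\cdot3)$.

Let $c=1,6,7,8$, respectively, be the number of curves listed. The product $F$ of their equations is a nonzero element of $L_2(d,p)$. Multiplication by $F^a$ embeds $L_2(be,bq)$ in $L_2(m,k)$, so (1) gives
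$$\dim\operatorname{coker}\mu\ge\chi(be,bq). \tag{4}$$

**Step 3: comparison.** Every row of the table satisfies
$$de=npq,\qquad np^2-d^2=3d-np=c,\qquad e^2>nq^2,\qquad 3e>nq .$$
Substituting $(m,k)=(ad+be,\,ap+bq)$ into the last expression in (1) therefore gives
$$\chi(m,k)=\chi(be,bq)-c\binom a2,\qquad\text{with}\quad \chi(be,bq)\ge1 .$$
By (3) and (4),
$$\dim\operatorname{coker}\mu\ge1\qquad\text{and}\qquad\dim\ker\mu\ge c\binom a2\ge1 .$$

**Step 4: the thresholds.** The integers $\alpha,\beta$ are coprime. By Sylvester's two-coin theorem, the largest integer that is not a nonnegative integer combination of them is $(\alpha-1)(\beta-1)-1$. Hence $(*)$ holds for some $m$ whenever
$$t\ge1+2\alpha+(\alpha-1)(\beta-1).$$
For $n=5,6,7,8$ the right side is $3,27,75,363$. This proves Theorem 1. ∎

*Example.* Take $n=6$, $a=2$, $b=0$, so that $t=15$ and $m=24$. The lemma gives $\dim A_{23}=1610$ and $\dim A_{24}=1605$, and Step 3 gives a kernel of dimension at least $6$. These numbers agree with the computation reported in [HSS].

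## 3. Sharpness: proof of Theorem 2

Ranks do not change under field extension, so we may assume that $K$ is algebraically closed. In this section only, we use Riemann–Roch and two standard facts about surfaces.

- The blow-up $X$ of $\mathbb P^2$ at $n\le8$ general points has ample anticanonical class $-K_X$ [D].
- If $D-K_X$ is nef and big, then $H^i(X,\mathcal O_X(D))=0$ for $i>0$. This is Kawamata–Viehweg vanishing [L, Theorem 4.3.1].

For general $l_i$ and $\ell$, the points $P_i$ are general. Let $X$ be their blow-up, with line class $H$ and exceptional curves $E_i$. Write $(m,k)$ for the class $mH-k\sum E_i$. Then $-K_X=(3,1)$. Put $Q=(d,p)$ and $N=(e,q)$. By Step 3, $Q\cdot N=0$ and $N^2>0$. The table also gives
$$pe-qd=1,\qquad 3q-e=1 .$$

The curves of Step 2, with their assigned multiplicities, give effective divisors $C_1,\dots,C_c$ whose sum has class $Q$. They satisfy $-K_X\cdot C_i=1$ and $N\cdot C_i=0$. Since $-K_X$ is ample, each $C_i$ is an irreducible curve. The identity $pN=H+q\sum C_i$ shows that $N$ meets every other irreducible curve nonnegatively. So $N$ is nef and big.

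For $m<t$, the map $\ell\colon A_{m-1}\to A_m$ is injective because $S$ is a domain. Let $m\ge t$, $k=m-t+1$ and $D=(m,k)$. Then
$$D=aQ+bN,\qquad\text{where}\quad a=ek-qm,\quad b=pm-dk .$$
Thus $m=ad+be$ and $t-1=a\alpha+b\beta$. If $(*)$ fails, then $b<0$ or $a\le1$.

*Case $b<0$.* Here $D\cdot N=bN^2<0$, so $D$ is not effective. Hence $L_2(m,k)=0$, and the map is surjective by (2).

*Case $a\le1$.* Here
$$q(D-K_X)=(k+1)N+(1-a)H$$
is nef and big. Vanishing and Riemann–Roch give $\dim L_2(m,k)=\chi(m,k)$. By (2), the degree $m$ part of the ideal generated by the $l_i^t$ in $S/\ell S$ has dimension
$$n\binom{k+1}2=n\dim(S/\ell S)_{m-t}.$$
So the $l_i^t$ have no nonzero syzygy of degree $m$ modulo $\ell$. If $\ell g=\sum g_il_i^t$ in $S_m$, then $\ell$ divides every $g_i$, and hence $g\in(l_1^t,\dots,l_n^t)$. The map is injective.

Finally, at $t=2,26,74,362$ we have $t-1-2\alpha=(\alpha-1)(\beta-1)-1$. By Sylvester's theorem, $(*)$ then holds for no $m$. ∎

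## 4. An even number of variables: proof of Theorem 3

Put $n=2h+1\ge5$ and $s=t-1\ge2$, so that $m=hs$. Rescale the $n$ general linear forms so that their sum is zero. Then
$$A=C/\sigma C,\qquad C=K[y_1,\dots,y_n]/(y_1^t,\dots,y_n^t),\qquad \sigma=y_1+\dots+y_n .$$
We may take $\ell=\sum\lambda_iy_i$ general, so that the $\lambda_i$ are distinct.

**The map is not surjective.** We use a variant of a determinant from [BL1]. Let $G(Y_1,\dots,Y_n)$ be the $n\times n$ determinant whose $i$-th row is
$$(1,\ \lambda_i,\ \dots,\ \lambda_i^h,\ \ Y_i,\ \lambda_iY_i,\ \dots,\ \lambda_i^{h-1}Y_i).$$
It is a form of degree $h$, and it has degree at most one in each $Y_i$. It is nonzero, because setting $Y_i=\lambda_i^{h+1}$ gives a Vandermonde determinant. Column operations show that it is invariant under translation along $(1,\dots,1)$ and along $(\lambda_1,\dots,\lambda_n)$.

Let $y_i$ act as $\partial/\partial Y_i$. Then the nonzero form $G^s$ of degree $m$ is killed by $\sigma$, by $\ell$ and by every $y_i^t$. Hence $(A/\ell A)_m\ne0$.

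**The map is not injective.** Since it is not surjective, it suffices to show that $\dim A_m\le\dim A_{m-1}$.

Let $U_j$ be the irreducible $\mathfrak{sl}_2$-module of highest weight $j$. As in [W], identify $K[y]/(y^{s+1})$ with $U_s$, with multiplication by $y$ as the lowering operator. Then $C=U_s^{\otimes n}$, the lowering operator is $\sigma$, and $C_j$ has weight $ns-2j$. On an irreducible module, the cokernel of the lowering operator is one-dimensional and lies in the highest weight. Therefore $\dim A_m$ and $\dim A_{m-1}$ are the multiplicities of $U_s$ and $U_{s+2}$, respectively, in $U_s^{\otimes n}$.

By the Clebsch–Gordan rule, the multiplicity of $U_j$ is the number of walks $0=w_0,w_1,\dots,w_n=j$ with
$$w_{i+1}\in\{|w_i-s|,\ |w_i-s|+2,\ \dots,\ w_i+s\}.$$
In such a walk, an entry immediately before $s$ lies in $\{0,2,\dots,2s\}$, and an entry immediately before $0$ equals $s$. So every walk ending at $s$ has exactly one of the three endings on the left below, where $u\in\{2,4,\dots,2s\}$. Replace the ending as shown:
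$$\begin{aligned}
(u,\ s)&\ \longmapsto\ (u,\ s+2),\\
(u,\ s,\ 0,\ s)&\ \longmapsto\ (u,\ s+2,\ 2s+2,\ s+2),\\
(s,\ 0,\ s,\ 0,\ s)&\ \longmapsto\ (s,\ 4,\ s+4,\ 2s+2,\ s+2).
\end{aligned}$$
Since $s\ge2$, each result is a walk ending at $s+2$. Its entries $w_{n-1}$ and $w_{n-2}$ determine which rule was used, and each rule is reversible. The replacement is therefore injective, and $\dim A_m\le\dim A_{m-1}$. ∎
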